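# Error estimates beyond order one half for discretisations of Bingham flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical error estimates for Finite Element discretisations of Bingham fluids are of order $h^{1/2}$. Better orders have required hypotheses on the stress or on the free boundary which are not known to follow from the data. We remove these hypotheses. Using a moment-preserving smoothing operator, we construct a quasi-optimal Discontinuous Galerkin (DG) method of arbitrary degree $k$. For incompressible flows with velocity in $H^2$, it converges with order $k/(k+1)$, $k\ge2$, on meshes with $O(h^{-d})$ elements. For flow through a convex pipe, we prove the order $h|\log h|^{1/2}$ for the Lagrange, DG and Crouzeix–Raviart methods, assuming only that the load lies in $L^2\cap BV$. The underlying energy estimate is sharp for Lagrange elements. A penalised Crouzeix–Raviart method reduces the logarithm to an iterated logarithm.

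## 1. Introduction

This paper concerns conforming and non-conforming discretisations of the steady *Bingham problem*, i.e.,

$$
\begin{aligned}
-\operatorname{div}(Du+\lambda)+\nabla\pi&=f,\qquad \operatorname{div}u=0&&\text{in }\Omega,\\
|\lambda|\le1,\qquad \lambda\cdot Du&=|Du|&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\tag{1.1}
$$

Here $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz polyhedron and $Du$ is the symmetric gradient of the velocity. Viscosity and yield stress have been normalised by rescaling $u$ and $f$. The model case is *pipe flow*, or Mosolov's problem. There, $\Omega$ is the cross-section, $u$ is scalar, $Du=\nabla u$, and the pressure and the divergence constraint are absent.

Our aim is to improve the classical estimate

$$\|Du-Du_h\|_2\lesssim h^{1/2}\tag{1.2}$$

without any assumption on $\lambda$, on $\pi$, or on the rigid zone $\{Du=0\}$.

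For pipe flow on a convex cross-section, Brezis [5] proved that $u\in H^2(\Omega)$, so the interpolation error is of order $h$. Nevertheless, the general estimate for affine elements is (1.2), cf. [15, 16]. Glowinski obtained the order $h|\log h|^{1/2}$ for a disc with constant load, where the solution is explicit. The methods of Falk and Mercier [12] and of Carstensen, Reddy and Schedensack [6] converge with order $h$ if there is a stress $Du+\lambda$ in $H^1$, and the bounds in [18] also involve approximation errors of $\lambda$. This field is not unique in the rigid zone, and its $H^1$-regularity is not known. For (1.1), the order obtained for $H^2$-velocities is again $1/2$, cf. [22]. To our knowledge, it has remained open since the 1970s whether the rate for the disc holds for general convex pipes, and whether (1.2) can be improved for (1.1) from the regularity of the velocity alone.

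Our starting point is an idea used by Blechta, Gazca-Orozco, Kaltenbach and Růžička [3] for the $p$-Dirichlet problem, $1<p<\infty$, building on the linear theory of Veeser and Zanotti [24]. The load is tested with $E_hv_h$, where the *smoothing operator* $E_h$ maps into the conforming space and preserves moments. The continuous equation can then be used with no regularity of the stress, and the defect of $E_h$ is absorbed by a jump penalty with the growth of the energy. Versions for the $p$-Stokes system appear in [9, 14]. These works exclude a yield term, but the mechanism suits a stress component that is merely bounded. We obtain the following results.

* A DG method of any degree $k$ is quasi-optimal for every load in the dual of the energy space (Theorem 4.1).
* For (1.1) with $u\in H^2$ and $f\in L^2$, its error is $O(h^{k/(k+1)})$ for $k\ge2$ (Theorem 4.3). For $k=2$, every shape-regular mesh is allowed. For $k\ge3$, we use a mild grading towards $\partial\Omega$, which keeps $O(h^{-d})$ elements. Thus, every order below one is attained.
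* For convex pipes and $f\in L^2\cap BV$, in particular for a constant pressure drop, affine Lagrange elements and the DG method have error $O(h|\log h|^{1/2})$ (Theorem 5.4). The energy error $O(h^2|\log h|)$ of Lagrange elements cannot be improved, even for smooth loads (Theorem 5.6).
* The Crouzeix–Raviart method has the same rate. With a logarithmic penalty parameter, its error is $O(h(\log|\log h|)^{1/2})$ (Theorem 5.7).

Two further ingredients turn the error equation into rates. The first is a solenoidal mollification which increases $\|Du\|_1$ only at second order; mollification is a known device for total variation problems, cf. [2, 25]. The second is a bound for the second derivatives on the set where $|\nabla u|$ is small. It comes from testing with bounded functions of the gradient, as is done for the $p$-Laplacian in [7, 8].

We do not decide whether the logarithms are necessary for the $H^1$-error in pipe flow, or whether order one is attained for (1.1).

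*Outline.* Section 2 fixes the notation, and Section 3 provides the smoothing operator. Section 4 contains the best-approximation result and the rates for general flows. Section 5 treats pipe flow.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, $c$ depends only on $\Omega$, the degree $k$ and the shape regularity of the mesh. The $L^q(\omega)$-norm is $\|\cdot\|_{q,\omega}$, where $\omega=\Omega$ is omitted. The $L^2$-product is $(\cdot,\cdot)$, and $\langle w\rangle_\omega$ is the mean value over $\omega$. A dot denotes the Euclidean or Frobenius product.

### 2.1. Basic properties of the Bingham energy

We consider two settings:

* **(G)** general flow: $V:=\{v\in H^1_0(\Omega)^d\mid\operatorname{div}v=0\}$ and $Dv:=\frac12(\nabla v+\nabla v^\top)$;
* **(P)** pipe flow: $V:=H^1_0(\Omega)$ and $Dv:=\nabla v$.

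In both, $V$ carries the norm $\|D\cdot\|_2$. For $f\in V^*$, the velocity $u\in V$ is the unique minimiser of

$$\mathcal J(v):=\int_\Omega\Phi(Dv)\,dx-\langle f,v\rangle,\qquad\Phi(A):=\tfrac12|A|^2+|A|.$$

It is characterised by the existence of a field $\lambda$, symmetric in setting (G), such that (cf. [11])

$$|\lambda|\le1,\qquad\lambda\cdot Du=|Du|,\qquad(Du+\lambda,Dv)=\langle f,v\rangle\quad\text{for all }v\in V.\tag{2.1}$$

We fix one such $\lambda$ and measure errors by the *natural distance*

$$\mathcal N(A):=\tfrac12\|A-Du\|_2^2+\int_\Omega(|A|-\lambda\cdot A)\,dx\ \ge\ \tfrac12\|A-Du\|_2^2 .$$

This is a Bregman divergence; see [13] for their use in error control. By (2.1), we have $\mathcal J(u)=-\frac12\|Du\|_2^2$. Hence

$$\mathcal N(A)=\int_\Omega\Phi(A)\,dx-(Du+\lambda,A)-\mathcal J(u),\qquad\mathcal N(Dv)=\mathcal J(v)-\mathcal J(u)\quad\text{for }v\in V.\tag{2.2}$$

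Moreover,

$$\mathcal N(A)\le2\,\mathcal N(B)+\|A-B\|_2^2+2\,\|A-B\|_1.\tag{2.3}$$

### 2.2. Meshes, broken spaces and the DG gradient

Let $\mathcal T_h$, $0<h\le\frac12$, be conforming, uniformly shape-regular simplicial meshes with element diameters $h_K\le h$. Quasi-uniformity is not assumed. The union of the elements touching $K$ is $\omega_K$. The set of faces is $\Gamma_h$, and $h_F$ is the diameter of $F\in\Gamma_h$. Jumps and averages are written $[\![\cdot]\!]$ and $\{\cdot\}$; on boundary faces, both are given by the trace.

Let $k\ge1$, let $\mathbb P^k(\mathcal T_h)$ be the space of broken polynomials, and let $\Pi$ be the component-wise $L^2$-projection onto $\mathbb P^{k-1}(\mathcal T_h)$. With the element-wise gradient $\nabla_h$, the *DG gradient* $\mathcal G_hv_h$ is the broken polynomial of degree $k-1$ satisfying

$$(\mathcal G_hv_h,T_h)=(\nabla_hv_h,T_h)-\sum_{F\in\Gamma_h}\int_F[\![v_h\otimes n]\!]\cdot\{T_h\}\,ds$$

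for all broken polynomials $T_h$ of degree $k-1$. The discrete spaces and strain rates are:

* **(G)** $V_h:=\{v_h\in\mathbb P^k(\mathcal T_h)^d\mid\operatorname{tr}\mathcal G_hv_h=0\}$, and $D_h$ is the symmetric part of $\mathcal G_h$;
* **(P)** $V_h:=\mathbb P^k(\mathcal T_h)$ and $D_h:=\mathcal G_h$.

Jumps are measured by

$$j_1(v_h):=\sum_{F\in\Gamma_h}\|[\![v_h]\!]\|_{1,F},\qquad j_2(v_h)^2:=\sum_{F\in\Gamma_h}h_F^{-1}\|[\![v_h]\!]\|_{2,F}^2,\qquad m_h(v_h):=\tfrac12j_2(v_h)^2+j_1(v_h).$$

In setting (G), let $I_h$ be the Brezzi–Douglas–Marini interpolation of degree $k$, cf. [4]. For $v\in V$, the field $I_hv$ is solenoidal and has no normal jumps, so $I_hv\in V_h$. For $0\le m\le k$, it holds that

$$e_K(v):=\|\nabla(v-I_hv)\|_{2,K}+h_K^{-1}\|v-I_hv\|_{2,K}\lesssim h_K^m\|\nabla^{m+1}v\|_{2,K}.\tag{2.4}$$

Since $[\![I_hv]\!]=[\![I_hv-v]\!]$ for $v\in V$, trace and inverse inequalities give

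$$
\begin{aligned}
\|D_hI_hv-Dv\|_2^2+j_2(I_hv)^2&\lesssim\sum_Ke_K(v)^2,\\
\|D_hI_hv-Dv\|_1+j_1(I_hv)&\lesssim\sum_K|K|^{1/2}e_K(v).
\end{aligned}\tag{2.5}
$$

## 3. A moment-preserving smoothing operator

The following operator is due to [24] in setting (P). For solenoidal versions, see [20]. We include the construction in the form needed here.

**Proposition 3.1 (Smoothing operator).** *There are a linear operator $E_h\colon V_h\to V$ and a constant $0<c_E\lesssim1$ such that the defect $R_hv_h:=DE_hv_h-D_hv_h$ satisfies, for every $v_h\in V_h$,*

$$\Pi R_hv_h=0,\qquad\|R_hv_h\|_2^2\le\tfrac{c_E}2\,j_2(v_h)^2,\qquad\|R_hv_h\|_1\le c_E\,j_1(v_h).\tag{3.1}$$

*Proof.* By [24], see also [3, Sec. 3], there is a linear map $E_h^0\colon\mathbb P^k(\mathcal T_h)\to\mathbb P^{k+d}(\mathcal T_h)\cap H^1_0(\Omega)$ with the following properties. On interior faces, $E_h^0v_h$ has the same moments up to degree $k-1$ as $\{v_h\}$. On elements, it has the same moments up to degree $k-2$ as $v_h$. In addition,

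$$\|\nabla(E_h^0v_h-v_h)\|_{2,K}\lesssim\sum_{F\cap K\ne\emptyset}h_F^{-1/2}\|[\![v_h]\!]\|_{2,F}.\tag{3.2}$$

Integration by parts gives $\Pi\nabla E_h^0v_h=\mathcal G_hv_h$.

*Case (P).* Set $E_h:=E_h^0$. Then $R_hv_h=(1-\Pi)\nabla_h(E_hv_h-v_h)$, so $\|R_hv_h\|_{2,K}$ is bounded by the right-hand side of (3.2). Summation gives the $L^2$-bound. Hölder's inequality on $K$ and an inverse estimate on the faces give the $L^1$-bound.

*Case (G).* Since $\operatorname{tr}\mathcal G_hv_h=0$, we have

$$q:=\operatorname{div}E_h^0v_h=(1-\Pi)\operatorname{div}_h(E_h^0v_h-v_h).$$

We claim that there is $c_K\in H^1_0(K)^d$, linear in $q|_K$, with

$$\operatorname{div}c_K=q,\qquad c_K\perp\mathbb P^{k-2}(K)^d,\qquad\|\nabla c_K\|_{2,K}\lesssim\|q\|_{2,K}.$$

By the Piola transformation, it suffices to consider the reference simplex, where the bound follows from finite dimensionality. As $q$ has mean zero, we can choose $c\in H^1_0(K)^d$, linearly in $q$, with $\operatorname{div}c=q$. By [19], it may be taken piecewise polynomial on the barycentric refinement.

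The functional $r\mapsto(c,r)_K$ on $\mathbb P^{k-2}(K)^d$ vanishes on $\nabla\mathbb P^{k-1}(K)$, which is the kernel of the skew-symmetric gradient $\nabla^a$. Thus, with the element bubble $b_K$, there is $r_0\in\mathbb P^{k-2}(K)^d$ such that $(b_K^2\nabla^ar_0,\nabla^ar)_K=(c,r)_K$ for all $r$. The field $c_K:=c+\operatorname{div}(b_K^2\nabla^ar_0)$ has the claimed properties.

Now set $E_hv_h:=E_h^0v_h-\sum_Kc_K\in V$. Since $\Pi\nabla c_K=0$, we obtain (3.1) as in the first case. ∎

## 4. General flows

### 4.1. Discrete formulation

This subsection applies to both settings. For $f\in V^*$ and $\alpha>0$, the *DG solution* $u_h\in V_h$ is the minimiser of

$$\mathcal J_h(v_h):=\int_\Omega\Phi(D_hv_h)\,dx+\alpha\,m_h(v_h)-\langle f,E_hv_h\rangle.\tag{4.1}$$

It exists and is unique, because $\mathcal J_h$ is convex and its quadratic part is positive definite. In setting (G), adding a gradient to the load does not change $u_h$.

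**Theorem 4.1 (Quasi-optimality).** *If $\alpha\ge2c_E$, then for every $f\in V^*$,*

$$\mathcal N(D_hu_h)+\alpha\,m_h(u_h)\le3\inf_{v_h\in V_h}\big(\mathcal N(D_hv_h)+\alpha\,m_h(v_h)\big).$$

*Proof.* Let $v_h\in V_h$. Testing (2.1) with $E_hv_h$ and using (2.2), we find that

$$\mathcal J_h(v_h)-\mathcal J(u)=\mathcal N(D_hv_h)+\alpha\,m_h(v_h)-(Du+\lambda,R_hv_h).\tag{4.2}$$

By (3.1), $R_hv_h$ is orthogonal to $D_hv_h$. Therefore,

$$|(Du+\lambda,R_hv_h)|\le\tfrac14\|Du-D_hv_h\|_2^2+\|R_hv_h\|_2^2+\|R_hv_h\|_1\le\tfrac12\mathcal N(D_hv_h)+c_E\,m_h(v_h).$$

Hence $\mathcal J_h(v_h)-\mathcal J(u)$ lies between $\frac12$ and $\frac32$ times $\mathcal N(D_hv_h)+\alpha\,m_h(v_h)$. The claim follows from $\mathcal J_h(u_h)\le\mathcal J_h(v_h)$. ∎

**Corollary 4.2 (Convergence).** *For fixed $\alpha\ge2c_E$ and $f\in V^*$, it holds that $\mathcal N(D_hu_h)+m_h(u_h)\to0$ as $h\to0$.*

*Proof.* Let $v\in V$ be smooth with compact support. In Theorem 4.1, take $v_h=I_hv$, or the Lagrange interpolant in setting (P). By (2.3)–(2.5), the upper limit of the left-hand side in Theorem 4.1 is at most $6\,\mathcal N(Dv)$. This is arbitrarily small by density. ∎

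### 4.2. Convergence rates

We now work in setting (G). Direct interpolation of $u\in H^2$ bounds the $L^1$-terms in (2.3) only by $O(h)$, which leads to (1.2). We interpolate a mollified velocity instead. For $k\ge2$, set

$$\rho:=h^{k/(k+1)},\qquad\delta(x):=\operatorname{dist}(x,\partial\Omega)+\rho^{3/2},\qquad\delta_K:=\min_K\delta,\qquad\gamma:=\frac{k-2}{3k},$$

and assume that

$$h_K\le h\,\delta_K^\gamma\qquad\text{for all }K\in\mathcal T_h.\tag{4.3}$$

For $k=2$, this is no restriction. For every $k$, we have $d\gamma<1$. Thus, a mesh with $h_K\sim h\delta_K^\gamma$ has $O(h^{-d}\int_\Omega\delta^{-d\gamma}dx)=O(h^{-d})$ elements.

**Theorem 4.3 (Rates for general flows).** *Let $k\ge2$ and $\alpha\ge2c_E$, and assume (4.3). If $f\in L^2(\Omega)^d$ and $u\in H^2(\Omega)^d$, then, with $M:=\|\nabla^2u\|_2$,*

$$\mathcal N(D_hu_h)+\alpha\,m_h(u_h)\lesssim(1+\alpha)\,M\,(1+M+\|f\|_2)\,h^{2k/(k+1)}.$$

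*In particular, $\|D_hu_h-Du\|_2=O(h^{k/(k+1)})$.*

The proof rests on a mollification at the variable scale $\rho\,\delta^{1/3}$.

**Lemma 4.4.** *There are $\bar u\in(H^2\cap H^1_0)(\Omega)^d$ and $b\in H^1_0(\Omega)^d$ such that $\tilde u:=\bar u-b\in V$ and:*

1. $\|\tilde u-u\|_2+\rho\,\|\nabla(\tilde u-u)\|_2\lesssim\rho^2M$;
2. $\|D\tilde u\|_1\le\|Du\|_1+c\,\rho^2M$;
3. $\|\delta^{1/3}\nabla b\|_2\lesssim\rho^2M$ *and* $\|\nabla^2\bar u\|_2+\|(\rho\delta^{1/3})^{k-1}\nabla^{k+1}\bar u\|_{2,\{\delta>10\rho^{3/2}\}}\lesssim M$.

*Proof.* Take a Whitney covering of $\Omega$ by balls $B_i=B(x_i,r_i)$ with $r_i=\frac18\operatorname{dist}(x_i,\partial\Omega)$, such that the balls $3B_i$ have bounded overlap. Let $\chi_i\in C_c^\infty(B_i)$ be a non-negative partition of unity with $|\nabla^m\chi_i|\lesssim r_i^{-m}$. Intersecting balls satisfy $r_i\le\frac97r_j$.

All sums below run over the indices with $r_i\ge\rho^{3/2}$. For these, $\delta\sim r_i$ on $3B_i$ and $\rho_i:=\rho\,r_i^{1/3}\le r_i$. The function $\chi_0:=1-\sum_i\chi_i$ is non-negative and vanishes on $\{\delta>10\rho^{3/2}\}$.

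Let $\eta_i\ge0$ be a standard radial mollifier of radius $\rho_i$. Set $w_i:=\eta_i*u-u$ on $B_i$ and $M_i:=\|\nabla^2u\|_{2,3B_i}$. Since $\eta_i$ reproduces affine functions,

$$\|\nabla^mw_i\|_{2,B_i}\lesssim\rho_i^{2-m}M_i,\qquad m=0,1,2.\tag{4.4}$$

As $w_i$ is solenoidal, $\nabla\chi_i\cdot w_i=\operatorname{div}(\chi_iw_i)$ has mean zero. Solving the divergence equation on $B_i$, we obtain $b_i\in H_0^1(B_i)^d$ with $\operatorname{div}b_i=\nabla\chi_i\cdot w_i$ and

$$r_i^{-1}\|b_i\|_2+\|\nabla b_i\|_2+\|w_i\otimes\nabla\chi_i\|_2\lesssim r_i^{-1}\rho_i^2M_i=\rho^2r_i^{-1/3}M_i.\tag{4.5}$$

Define $\bar u:=u+\sum_i\chi_iw_i$ and $b:=\sum_ib_i$. Then $\tilde u\in V$.

*ad 1.* This follows from (4.4), (4.5), $\rho_i\lesssim\min\{\rho,r_i\}$ and the bounded overlap.

*ad 2.* We have

$$D\tilde u=\chi_0Du+\sum_i\chi_i\,(\eta_i*Du)+X,$$

where $\|\delta^{1/3}X\|_2\lesssim\rho^2M$ by (4.5). Since $\Omega$ is Lipschitz, $\|\delta^{-1/3}\|_2\lesssim1$, and so $\|X\|_1\lesssim\rho^2M$. With $a:=|Du|\in H^1(\Omega)$, the triangle inequality gives

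$$\|D\tilde u\|_1-\|Du\|_1\le\|X\|_1+\sum_i\int\chi_i\,(\eta_i*a-a)\,dx.$$

Because $\eta_i$ is even, the $i$-th integral equals

$$-\frac12\iint\eta_i(y)\big(\chi_i(x+y)-\chi_i(x)\big)\big(a(x+y)-a(x)\big)\,dx\,dy.$$

Its modulus is at most $c\,\rho_i^2r_i^{-1}\|\nabla a\|_{1,2B_i}$. The sum is therefore bounded by $c\rho^2\|\delta^{-1/3}\nabla^2u\|_1\lesssim\rho^2M$.

*ad 3.* The bounds for $\nabla b$ and $\nabla^2\bar u$ follow from (4.5) and (4.4). Fix $j$ with $r_j\ge\rho^{3/2}$, and choose an affine $\ell$ with $\|\nabla^m(u-\ell)\|_{2,3B_j}\lesssim r_j^{2-m}M_j$ for $m\le2$. On $B_j\cap\{\delta>10\rho^{3/2}\}$, we have

$$\bar u-\ell=\sum_i\chi_i\,\big(\eta_i*(u-\ell)\big).$$

Differentiate $k+1$ times. A term in which $m$ derivatives fall on the convolution has $L^2$-norm at most $c\,r_j^{1-k}M_j$ if $m\le2$, and at most $c\,r_j^{m-k-1}\rho_j^{2-m}M_j$ if $m\ge2$. Both are bounded by $c\rho_j^{1-k}M_j$. Squaring and summing over $j$ proves the claim. ∎

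*Proof (of Theorem 4.3).* By (2.2), integration by parts and parts 1 and 2 of Lemma 4.4,

$$
\begin{aligned}
\mathcal N(D\tilde u)&=\tfrac12\|D(\tilde u-u)\|_2^2+\|D\tilde u\|_1-\|Du\|_1-(f+\operatorname{div}Du,\tilde u-u)\\
&\lesssim\rho^2M(1+M+\|f\|_2).
\end{aligned}\tag{4.6}
$$

Since $h=\rho^{1+1/k}$, condition (4.3) reads

$$h_K\le\rho\,\delta_K^{1/3}\big(\rho^{3/2}/\delta_K\big)^{2/(3k)}.$$

In particular, $h_K\le\delta_K$, so that $\delta\sim\delta_K$ on $K$. Moreover,

$$\delta_K^{1/3}h_K^k\le\rho^2(\rho\,\delta_K^{1/3})^{k-1},\qquad\text{and}\qquad\delta_K^{1/3}h_K\lesssim\rho^2\quad\text{if }\delta_K\le10\rho^{3/2}.$$

We apply (2.4) to $b$ with $m=0$. We apply it to $\bar u$ with $m=k$ if $\delta_K>10\rho^{3/2}$, and with $m=1$ otherwise. Part 3 of Lemma 4.4 then yields

$$\sum_K\delta_K^{2/3}e_K(\tilde u)^2\lesssim\rho^4M^2.$$

Using $\delta_K\ge\rho^{3/2}$ and $\sum_K|K|\delta_K^{-2/3}\lesssim1$, we infer that

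$$\sum_Ke_K(\tilde u)^2\lesssim\rho^3M^2,\qquad\sum_K|K|^{1/2}e_K(\tilde u)\lesssim\rho^2M.\tag{4.7}$$

Choose $v_h=I_h\tilde u$ in Theorem 4.1 and combine (2.3), (2.5), (4.6) and (4.7). ∎

## 5. Pipe flow

Throughout this section, we work in setting (P), and $\Omega$ is convex. We denote by $|f|_{BV}$ the total variation on $\mathbb R^d$ of the zero extension of $f$. For constant $f$, it equals $|f|\,|\partial\Omega|$.

### 5.1. Continuous problem

For $\varepsilon>0$ and $\xi\in\mathbb R^d$, set

$$|\xi|_\varepsilon:=(\varepsilon^2+|\xi|^2)^{1/2},\qquad\Lambda_\varepsilon(\xi):=\xi/|\xi|_\varepsilon,\qquad\Phi_\varepsilon(\xi):=\tfrac12|\xi|^2+|\xi|_\varepsilon.$$

Let $u_\varepsilon\in V$ minimise the energy $\mathcal J_\varepsilon$ obtained by replacing $\Phi$ with $\Phi_\varepsilon$. This regularisation enters only the proofs. With $\lambda_\varepsilon:=\Lambda_\varepsilon(\nabla u_\varepsilon)$ and $\sigma_\varepsilon:=\nabla u_\varepsilon+\lambda_\varepsilon$, we have $-\operatorname{div}\sigma_\varepsilon=f$. Since $0\le\Phi_\varepsilon-\Phi\le\varepsilon$,

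$$0\le\mathcal J_\varepsilon(u_\varepsilon)-\mathcal J(u)\le\varepsilon|\Omega|,\qquad\|\nabla(u_\varepsilon-u)\|_2^2\le2\varepsilon|\Omega|.\tag{5.1}$$

The first estimate in the next proposition is essentially that of [5]. The second replaces all assumptions on the free boundary.

**Proposition 5.1.** *Let $f\in L^2(\Omega)\cap BV(\Omega)$. Then $u_\varepsilon\in H^2(\Omega)$, and $Q:=|\nabla^2u_\varepsilon|^2+|\nabla u_\varepsilon|_\varepsilon|\nabla\lambda_\varepsilon|^2$ satisfies*

$$\int_\Omega Q\,dx\le d\,\|f\|_2^2,\qquad\int_{\{|\nabla u_\varepsilon|\le t\}}Q\,dx\le3\,t\,|f|_{BV}\quad\text{for all }t>0.$$

*Proof.* Since $2^{3/2}\le3$, the second estimate follows from

$$\int_\Omega t^2\,|\nabla u_\varepsilon|_t^{-3}\,Q\,dx\le|f|_{BV}.\tag{5.2}$$

*Smooth data.* Let $\Omega$ be smooth and convex, and let $f\in C_c^\infty(\Omega)$. The equation is uniformly elliptic, so $u_\varepsilon\in C^\infty(\overline\Omega)$, cf. [21, Ch. 4]. For smooth fields $Y,W$ that are normal on $\partial\Omega$, the polarised form of [17, Thm. 3.1.1.1] states that

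$$\int_\Omega\big(\operatorname{div}Y\operatorname{div}W-\operatorname{tr}(\nabla Y\nabla W)\big)\,dx=\int_{\partial\Omega}\kappa\,(Y\cdot n)(W\cdot n)\,ds,$$

where $\kappa\ge0$ is the sum of the principal curvatures. Take $Y=\sigma_\varepsilon$ and $W\in\{\nabla u_\varepsilon,\Lambda_t(\nabla u_\varepsilon)\}$. These fields are positive multiples of $\nabla u_\varepsilon$, so they are normal and the boundary integral is non-negative. Thus,

$$\int_\Omega\operatorname{tr}(\nabla\sigma_\varepsilon\nabla W)\,dx\le-\int_\Omega f\operatorname{div}W\,dx=\int_\Omega\nabla f\cdot W\,dx.\tag{5.3}$$

The Jacobian $\Lambda_t'(\xi)$ is symmetric with eigenvalues in $[\,t^2|\xi|_t^{-3},|\xi|_t^{-1}]$. Write $H:=\nabla^2u_\varepsilon$ and $C:=\Lambda_\varepsilon'(\nabla u_\varepsilon)$. Then $\nabla\lambda_\varepsilon=CH$ and $C\ge|\nabla u_\varepsilon|_\varepsilon C^2$. Hence $P:=H(I+C)H$ is positive semi-definite, and $\operatorname{tr}P\ge Q$.

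For $W=\nabla u_\varepsilon$, the integrand on the left of (5.3) is $\operatorname{tr}P$. This gives $\int_\Omega Q\,dx\le\sqrt d\,\|f\|_2\|H\|_2$, and the first estimate follows. For $W=\Lambda_t(\nabla u_\varepsilon)$, the integrand is

$$\operatorname{tr}\big(\Lambda_t'(\nabla u_\varepsilon)P\big)\ge t^2|\nabla u_\varepsilon|_t^{-3}Q.$$

Since $|W|\le1$, we obtain (5.2).

*General data.* Choose smooth convex domains $\Omega_j\supset\overline\Omega$ shrinking to $\overline\Omega$, and mollifications $f_j\in C_c^\infty(\Omega_j)$ of the zero extension of $f$. Then $\|f_j\|_{2,\Omega_j}\le\|f\|_2$ and $\|\nabla f_j\|_{1,\Omega_j}\le|f|_{BV}$.

The corresponding minimisers are bounded in $H^1(\mathbb R^d)$ and in $H^2(\Omega)$. Every weak limit vanishes outside $\Omega$. It minimises $\mathcal J_\varepsilon$, because $V\subset H^1_0(\Omega_j)$, and so it equals $u_\varepsilon$. Along a subsequence, the gradients converge almost everywhere in $\Omega$. Both integrands are non-negative quadratic forms in the Hessian, whose coefficients are bounded continuous functions of the gradient. The estimates thus pass to the limit by lower semicontinuity. ∎

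**Corollary 5.2.** *For $\varepsilon,\theta\in(0,1]$ and $L(\theta):=\|f\|_2^2+|f|_{BV}\log(2/\theta)$, it holds that*

$$\int_\Omega\frac{|\nabla^2u_\varepsilon|^2}{\theta+|\nabla u_\varepsilon|}\,dx\lesssim L(\theta),\qquad\|\nabla\lambda_\varepsilon\|_2^2+\|\nabla\sigma_\varepsilon\|_2^2\lesssim L(\varepsilon).$$

*Proof.* Consider $\int_\Omega Q/(\theta+|\nabla u_\varepsilon|)\,dx$. The set $\{|\nabla u_\varepsilon|\le\theta\}$ and each set $\{2^{j-1}\theta<|\nabla u_\varepsilon|\le2^j\theta\}$ contribute at most $6|f|_{BV}$. We need $O(\log(2/\theta))$ of them to cover $\{|\nabla u_\varepsilon|\le1\}$. The remaining set contributes at most $d\|f\|_2^2$. This proves the first claim, and the choice $\theta=\varepsilon$ gives the second. ∎

### 5.2. Lagrange and DG discretisations

The regularised natural distance is

$$\mathcal N_\varepsilon(A):=\tfrac12\|A-\nabla u_\varepsilon\|_2^2+\int_\Omega\beta_\varepsilon(\nabla u_\varepsilon,A)\,dx,\qquad\beta_\varepsilon(\xi,\zeta):=|\zeta|_\varepsilon-|\xi|_\varepsilon-\Lambda_\varepsilon(\xi)\cdot(\zeta-\xi)\ge0.$$

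It satisfies $\mathcal N_\varepsilon(\nabla v)=\mathcal J_\varepsilon(v)-\mathcal J_\varepsilon(u_\varepsilon)$ for $v\in V$. We estimate it by the quasi-norm technique of [1, 10], taken at the exponent $p=1$. For $a,\theta>0$, define

$$\psi_a(s):=\frac{s^2}{a+s},\qquad\mathcal F_\theta(\xi):=(\theta+|\xi|)^{-1/2}\xi.$$

The function $\psi_a$ is convex and increasing, and $\psi_a(cs)\le c^2\psi_a(s)$ for $c\ge1$. The map $\mathcal F_\theta$ is bijective. Its Jacobian is symmetric, with eigenvalues between $\frac12(\theta+|\xi|)^{-1/2}$ and $(\theta+|\xi|)^{-1/2}$. Integration along segments gives

$$|\mathcal F_\theta(\xi)-\mathcal F_\theta(\zeta)|^2\sim\frac{|\xi-\zeta|^2}{\theta+|\xi|+|\zeta|}\sim\psi_{\theta+|\xi|}(|\xi-\zeta|).\tag{5.4}$$

The Lipschitz continuity of $|\cdot|_\varepsilon$ and the concavity of the square root yield

$$\beta_\varepsilon(\xi,\zeta)\le\min\Big\{2|\xi-\zeta|,\frac{|\xi-\zeta|^2}{2|\xi|_\varepsilon}\Big\}\lesssim|\mathcal F_\varepsilon(\xi)-\mathcal F_\varepsilon(\zeta)|^2.\tag{5.5}$$

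By a *patch*, we mean the union of at most three layers of elements around an element or a face.

**Lemma 5.3.** *Let $w\in H^2(\Omega)$, let $\omega$ be a patch, and let $K\subset\omega$ be an element.*

1. *If $A,q\in\mathbb R^d$ satisfy $|A-q|\lesssim\langle|\nabla w-q|\rangle_\omega$, then*
$$\int_K\beta_\varepsilon(\nabla w,A)\,dx\lesssim\int_\omega\psi_{\varepsilon+|q|}(|\nabla w-q|)\,dx.$$
2. *If $\mathcal F_\theta(q)=\langle\mathcal F_\theta(\nabla w)\rangle_\omega$, then*
$$\int_\omega\psi_{\theta+|q|}(|\nabla w-q|)\,dx\lesssim h^2\int_\omega\frac{|\nabla^2w|^2}{\theta+|\nabla w|}\,dx.$$

*Proof.* *ad 1.* Insert $\mathcal F_\varepsilon(q)$ in (5.5). By (5.4),

$$\beta_\varepsilon(\nabla w,A)\lesssim\psi_{\varepsilon+|q|}(|\nabla w-q|)+\psi_{\varepsilon+|q|}(|A-q|).$$

Apply the hypothesis and Jensen's inequality to the last term.

*ad 2.* Use (5.4) and Poincaré's inequality for $\mathcal F_\theta(\nabla w)$ on $\omega$. ∎

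Let $V_h^c:=\mathbb P^1(\mathcal T_h)\cap V$, and let the *Lagrange solution* $u_h^c$ minimise $\mathcal J$ over $V_h^c$. The Scott–Zhang operator $S_h\colon V\to V_h^c$ is locally $W^{1,1}$-stable and reproduces affine functions [23]. Thus, for every $q\in\mathbb R^d$ and every face $F$ of $K$,

$$|\nabla S_hw|_K-q|+h_K^{-1}\big|\langle w-S_hw\rangle_F\big|\lesssim\langle|\nabla w-q|\rangle_{\omega_K}.\tag{5.6}$$

**Theorem 5.4 (Rates for pipe flow).** *If $f\in L^2(\Omega)\cap BV(\Omega)$, then*

$$\tfrac12\|\nabla(u_h^c-u)\|_2^2\le\mathcal J(u_h^c)-\mathcal J(u)\lesssim h^2\big(1+\|f\|_2^2+|f|_{BV}|\log h|\big).$$

*The same bound holds for $\mathcal N(D_hu_h)+\alpha\,m_h(u_h)$, where $u_h$ is the DG solution of any degree $k\ge1$ with $\alpha\ge2c_E$.*

*Proof.* Let $\varepsilon:=h^2$ and $v_h:=S_hu_\varepsilon$. By minimality, $\mathcal J\le\mathcal J_\varepsilon$ and (5.1),

$$\mathcal J(u_h^c)-\mathcal J(u)\le\mathcal N_\varepsilon(\nabla v_h)+h^2|\Omega|.$$

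We use (5.6) and both parts of Lemma 5.3 with $\omega=\omega_K$ and $\theta=\varepsilon$. Together with the usual $H^1$-interpolation estimate, this gives

$$\mathcal N_\varepsilon(\nabla v_h)\lesssim h^2\|\nabla^2u_\varepsilon\|_2^2+h^2\int_\Omega\frac{|\nabla^2u_\varepsilon|^2}{\varepsilon+|\nabla u_\varepsilon|}\,dx\lesssim h^2L(h^2),$$

by Proposition 5.1 and Corollary 5.2. For the DG solution, choose $u_h^c$ as the competitor in Theorem 4.1. ∎

The smoothing operator makes the DG method stable with respect to loads in $V^*$. As a consequence, we can also improve (1.2) under its classical hypothesis $f\in L^2(\Omega)$.

**Corollary 5.5 (Square-integrable loads).** *If $f\in L^2(\Omega)$ and $\alpha\ge2c_E$, then, with a constant depending also on $\|f\|_2$,*

$$\|\nabla(u_h^c-u)\|_2+\|D_hu_h-\nabla u\|_2\lesssim h^{2/3}|\log h|^{1/3}.$$

*Proof.* Let $z_h$ be the difference of the DG solutions for two loads $f,f'$. Monotonicity and (3.1) give

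$$\|D_hz_h\|_2^2+\alpha\,j_2(z_h)^2\le\langle f-f',E_hz_h\rangle\le\|f-f'\|_{V^*}\big(\|D_hz_h\|_2+\alpha^{1/2}j_2(z_h)\big).$$

So $f\mapsto D_hu_h$ is uniformly Lipschitz from $V^*$ to $L^2$. The same holds for $f\mapsto\nabla u$ and $f\mapsto\nabla u_h^c$.

Let $f'$ be the restriction to $\Omega$ of the mollified zero extension of $f$, with radius $r\le1$. Then $\|f-f'\|_{V^*}\lesssim r\|f\|_2$ and $\|f'\|_2\le\|f\|_2$. By the trace inequality, $|f'|_{BV}\lesssim\|f'\|_{W^{1,1}(\Omega)}\lesssim r^{-1}\|f\|_2$. Applying Theorem 5.4 to $f'$, we bound both errors by $c\,(r+h\,r^{-1/2}|\log h|^{1/2})$. Choose $r^3=h^2|\log h|$. ∎

The next result shows that the energy estimate in Theorem 5.4 has the exact order.

**Theorem 5.6 (Sharpness).** *Let $\Omega=(-1,1)^2$, and let $\mathcal T_h$ be a uniform grid of squares of diameter $h$, each cut along the diagonal of direction $(1,1)$. There is $f\in C_c^\infty(\Omega)$ such that, for all sufficiently small $h$,*

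$$\mathcal J(u_h^c)-\mathcal J(u)\gtrsim h^2|\log h|.$$

*Proof.* We use polar coordinates $(r,\phi)$ with unit vectors $e_r,e_\phi$. Choose $s\in C_c^\infty(0,1)$ with $s\ge0$ and $s(r)=r+\frac12$ on $[\frac12,\frac34]$. Set

$$f:=-\operatorname{div}(s\,e_r),\qquad u(x):=-\int_{|x|}^\infty(s-1)_+\,dr,\qquad\lambda:=\min\{s,1\}\,e_r.$$

Then (2.1) holds. Let $v:=u_h^c$, and let $G\ge0$ be the integrand of $\mathcal N(\nabla v)$. For $\frac12<r<\frac34$, we have $\nabla u=(r-\frac12)e_r$ and $\lambda=e_r$. Hence, in this annulus,

$$|\nabla v-\nabla u|^2\le2G,\qquad|e_\phi\cdot\nabla v|^2\le2\,|\nabla v|\,G.\tag{5.7}$$

Let $h^{1/2}\le t\le t_0$, with $t_0$ small, and set

$$A_t:=\{t<r-\tfrac12<2t,\ \tfrac\pi6<\phi<\tfrac\pi3\}.$$

Let $A_t'$ be the union of the elements meeting $A_t$, and let $G_t:=\int_{A_t'}G\,dx$. Then $|A_t'|\sim t$ and $|\nabla u|\le3t$ on $A_t'$. We show that $G_t\gtrsim h^2$.

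Consider the piecewise constant function $g:=\min\{|\nabla v|,4t\}$ and an edge $F=K^+\cap K^-$ meeting $A_t$. If $|\nabla v|>4t$ on one of the two elements, then $G\ge t^2/2$ there, while $|[\![g]\!]|\le4t$. Otherwise, we use that the jump of $\nabla v$ is normal to $F$ and that $|e_\phi\cdot n_F|\ge\frac12$ on $A_t$. For $x\in F\cap A_t$, this gives

$$|[\![g]\!]|\le|[\![\nabla v]\!]|\le2\sum_\pm\big|e_\phi(x)\cdot\nabla v|_{K^\pm}\big|.$$

Since $e_\phi$ varies by $O(h)$ on each element, (5.7) yields in both cases

$$|[\![g]\!]|\lesssim\sum_\pm\Big(\big(t\langle G\rangle_{K^\pm}\big)^{1/2}+ht+t^{-1}\langle G\rangle_{K^\pm}\Big).$$

Summing over the edges, we bound the total variation of $g$ in $A_t$ by

$$\operatorname{Var}(g;A_t)\lesssim h^{-1}\big(t\,G_t^{1/2}+ht^2+t^{-1}G_t\big).$$

The function $|\nabla u|=r-\frac12$ has $L^1(A_t)$-distance at least $ct^2$ from every function of $\phi$ alone. Poincaré's inequality for $g$ along rays therefore gives

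$$t^2\lesssim\big\|g-|\nabla u|\big\|_{1,A_t}+t\operatorname{Var}(g;A_t)\lesssim(tG_t)^{1/2}+h^{-1}t^2G_t^{1/2}+t^3+h^{-1}G_t.$$

Suppose that $G_t\le\tau h^2$. Since $h\le t^2$, the right-hand side is then at most $c\,(\tau^{1/2}+\tau+t_0)\,t^2$. This is impossible if $\tau$ and $t_0$ are small enough, so $G_t\gtrsim h^2$.

There are at least $c|\log h|$ dyadic values $t\in[h^{1/2},t_0]$, and the corresponding sets $A_t'$ have bounded overlap. Summation and (2.2) prove the claim. ∎

### 5.3. Crouzeix–Raviart discretisation

Let $k=1$, and let $V_h^{cr}\subset V_h$ consist of the functions whose jumps have mean zero on all faces. On this space, $D_h=\nabla_h$. For $v_h\in V_h^{cr}$ and $w\in V$, the trace and Poincaré inequalities give

$$h_F^{-1}\|[\![v_h]\!]\|_{\infty,F}\lesssim\sum_{K\supset F}\langle|\nabla(v_h-w)|\rangle_K,\qquad j_2(v_h)\lesssim\|\nabla_h(v_h-w)\|_2.\tag{5.8}$$

For $\alpha\ge0$, let $u_h^{cr}\in V_h^{cr}$ be the unique minimiser of

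$$\mathcal J_h^{cr}(v_h):=\int_\Omega\Phi(\nabla_hv_h)\,dx+\tfrac\alpha2\,j_2(v_h)^2-\langle f,E_hv_h\rangle.$$

Corollary 5.2 contains two logarithms. The first affects conforming approximations of $u_\varepsilon$, and the second affects the consistency error of non-conforming ones. The parameter $\alpha$ balances them.

**Theorem 5.7.** *Let $f\in L^2(\Omega)\cap BV(\Omega)$ and $\alpha\ge0$. Then, with a constant depending also on $\|f\|_2$ and $|f|_{BV}$, but not on $\alpha$,*

$$\|\nabla_h(u_h^{cr}-u)\|_2^2+|\mathcal J_h^{cr}(u_h^{cr})-\mathcal J(u)|\lesssim h^2\Big(\log(2+\alpha)+\frac{|\log h|}{1+\alpha}\Big).$$

*The right-hand side is $O(h^2|\log h|)$ for $\alpha=0$, and $O(h^2\log|\log h|)$ for $\alpha=|\log h|$.*

*Proof.* Set $\varepsilon:=h^2$, $\theta:=(1+\alpha)^{-1}$ and $w:=u_\varepsilon$, and abbreviate

$$T(v_h):=\mathcal N_\varepsilon(\nabla_hv_h)+\tfrac\alpha2\,j_2(v_h)^2.$$

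*Step 1: Error equation.* Let $v_h\in V_h^{cr}$. As in (4.2),

$$\int_\Omega\Phi_\varepsilon(\nabla_hv_h)\,dx+\tfrac\alpha2\,j_2(v_h)^2-\langle f,E_hv_h\rangle-\mathcal J_\varepsilon(w)=T(v_h)-(\sigma_\varepsilon-\Pi\sigma_\varepsilon,R_hv_h).$$

The left-hand side differs from $\mathcal J_h^{cr}(v_h)-\mathcal J(u)$ by at most $h^2|\Omega|$. By (3.1) and (5.8), $\|R_hv_h\|_2^2\lesssim\theta\,T(v_h)$. By Corollary 5.2, $\|\sigma_\varepsilon-\Pi\sigma_\varepsilon\|_2^2\lesssim h^2|\log h|$. Young's inequality gives

$$\big|\mathcal J_h^{cr}(v_h)-\mathcal J(u)-T(v_h)\big|\le\tfrac12T(v_h)+c\,h^2(1+\theta|\log h|).\tag{5.9}$$

*Step 2: A competitor.* For a face $F$, let $\omega_F$ be the patch of three layers around $F$. Call $F$ *slow* if $\langle|\nabla w|\rangle_{\omega_F}\le\theta$, and *fast* otherwise. Let $v_h\in V_h^{cr}$ have the face means of $w$ on slow faces, and those of $S_hw$ on fast faces. By (5.6),

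$$|\nabla v_h|_K-q|\lesssim\langle|\nabla w-q|\rangle_{\omega_K}\qquad\text{for all }q\in\mathbb R^d.\tag{5.10}$$

In particular, $\|\nabla_h(v_h-w)\|_2\lesssim h\|\nabla^2w\|_2$. We bound the remaining parts of $T(v_h)$ in terms of

$$Z(\omega):=h^2\int_\omega\Big(\frac{|\nabla^2w|^2}{\theta+|\nabla w|}+\theta\,|\nabla\lambda_\varepsilon|^2\Big)\,dx.$$

For a given patch $\omega$, we take $q$ as in part 2 of Lemma 5.3 and set $o:=\langle|\nabla w-q|\rangle_\omega$. By Jensen's inequality,

$$|\omega|\,\psi_{\theta+|q|}(o)\le\int_\omega\psi_{\theta+|q|}(|\nabla w-q|)\,dx\lesssim Z(\omega).\tag{5.11}$$

*Elements with a fast face $F$.* Take $\omega=\omega_F$, so that $|q|+o>\theta$. By (5.10) and part 1 of Lemma 5.3,

$$\int_K\beta_\varepsilon(\nabla w,\nabla v_h)\,dx\lesssim\int_\omega\psi_{\varepsilon+|q|}(|\nabla w-q|)\,dx.$$

If $|q|\ge\theta/2$, then $\psi_{\varepsilon+|q|}\le3\psi_{\theta+|q|}$. Otherwise $o>\theta/2>|q|$, and the right-hand side is at most $|\omega|\,o\le4|\omega|\,\psi_{\theta+|q|}(o)$. In both cases, (5.11) gives the bound $cZ(\omega)$.

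*Elements with only slow faces.* Here $\nabla v_h=\langle\nabla w\rangle_K$. By Jensen's inequality,

$$
\begin{aligned}
\int_K\beta_\varepsilon(\nabla w,\nabla v_h)\,dx&\le\int_K\lambda_\varepsilon\cdot(\nabla w-\langle\nabla w\rangle_K)\,dx\\
&=\frac1{2|K|}\int_K\int_K\big(\lambda_\varepsilon(x)-\lambda_\varepsilon(y)\big)\cdot\big(\nabla w(x)-\nabla w(y)\big)\,dx\,dy.
\end{aligned}
$$

For all $\xi,\zeta\in\mathbb R^d$, we have

$$|\Lambda_\varepsilon(\xi)-\Lambda_\varepsilon(\zeta)|\,|\xi-\zeta|\lesssim|\mathcal F_\theta(\xi)-\mathcal F_\theta(\zeta)|^2+\theta\,|\Lambda_\varepsilon(\xi)-\Lambda_\varepsilon(\zeta)|^2.$$

If $|\xi|+|\zeta|\le\theta$, this is Young's inequality together with (5.4). Otherwise, it follows from (5.4) and $|\Lambda_\varepsilon(\xi)-\Lambda_\varepsilon(\zeta)|\le4|\xi-\zeta|/(|\xi|+|\zeta|)$. Poincaré's inequality on $K$ now gives the bound $cZ(K)$.

*Jumps.* Let $F'\in\Gamma_h$. If all faces of the elements containing $F'$ are fast, then $v_h=S_hw$ on these elements and the jump vanishes. Otherwise, one of these faces, say $F$, is slow, and we take $\omega=\omega_F$. This patch contains $\omega_K$ for every $K\supset F'$. Using (5.8) and (5.10), once with $q$ and once with $0$, we obtain

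$$h_{F'}^{-1}\|[\![v_h]\!]\|_{\infty,F'}\lesssim\min\{o,\theta\}.$$

Moreover, $|q|\le\theta+o$ and $\alpha\le1/\theta$. Hence, by (5.11),

$$\alpha\,h_{F'}^{-1}\|[\![v_h]\!]\|_{2,F'}^2\lesssim|\omega|\,\frac{\min\{o,\theta\}^2}{\theta}\lesssim|\omega|\,\psi_{\theta+|q|}(o)\lesssim Z(\omega).$$

*Step 3: Conclusion.* The patches have bounded overlap, so Corollary 5.2 yields

$$T(v_h)\lesssim h^2+Z(\Omega)\lesssim h^2\big(\log(2+\alpha)+\theta|\log h|\big).$$

Apply (5.9) to $v_h$ and to $u_h^{cr}$, and use $\mathcal J_h^{cr}(u_h^{cr})\le\mathcal J_h^{cr}(v_h)$. This gives the same bound for $T(u_h^{cr})$ and for $|\mathcal J_h^{cr}(u_h^{cr})-\mathcal J(u)|$. Finally, (5.1) allows us to replace $w$ by $u$ in the gradient error. ∎

**Remark 5.8 (Unsmoothed load).** Theorem 5.7 also holds with the classical load $(f,v_h)$. Indeed, $v_h-E_hv_h$ has vanishing face means on every element. Poincaré's inequality and (3.2) thus give $|(f,v_h-E_hv_h)|\lesssim h\|f\|_2\,j_2(v_h)$, and (5.9) remains valid. In particular, the unstabilised Crouzeix–Raviart method converges with order $h|\log h|^{1/2}$ without any hypothesis on the stress.

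## References

1. J. W. Barrett and W. B. Liu, *Finite element approximation of the p-Laplacian*, Math. Comp. 61 (1993).
2. S. Bartels, *Total variation minimization with finite elements: convergence and iterative solution*, SIAM J. Numer. Anal. 50 (2012).
3. J. Blechta, P. A. Gazca-Orozco, A. Kaltenbach and M. Růžička, *Quasi-optimal Discontinuous Galerkin discretisations of the p-Dirichlet problem*, arXiv:2311.15737.
4. D. Boffi, F. Brezzi and M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
5. H. Brezis, *Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations*, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971.
6. C. Carstensen, B. D. Reddy and M. Schedensack, *A natural nonconforming FEM for the Bingham flow problem is quasi-optimal*, Numer. Math. 133 (2016).
7. A. Cianchi and V. Maz'ya, *Second-order two-sided estimates in nonlinear elliptic problems*, Arch. Ration. Mech. Anal. 229 (2018).
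8. L. Damascelli and B. Sciunzi, *Regularity, monotonicity and symmetry of positive solutions of m-Laplace equations*, J. Differential Equations 206 (2004).
9. L. Diening, A. Hirn, C. Kreuzer and P. Zanotti, *Pressure robust finite element discretizations of the nonlinear Stokes equations*, arXiv:2501.15954.
10. L. Diening and M. Růžička, *Interpolation operators in Orlicz–Sobolev spaces*, Numer. Math. 107 (2007).
11. G. Duvaut and J.-L. Lions, *Inequalities in Mechanics and Physics*, Springer, 1976.
12. R. S. Falk and B. Mercier, *Error estimates for elasto-plastic problems*, RAIRO Anal. Numér. 11 (1977).
13. P. A. Gazca-Orozco, *Bregman divergences and error control via convex duality*, arXiv:2606.05088.
14. P. A. Gazca-Orozco and M. Růžička, *Pressure-robust and quasioptimal Discontinuous Galerkin discretisations of the p-Stokes problem*, arXiv:2606.09586.
15. R. Glowinski, *Sur l'approximation d'une inéquation variationnelle elliptique de type Bingham*, RAIRO Anal. Numér. 10 (1976).
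16. R. Glowinski, *Numerical Methods for Nonlinear Variational Problems*, Springer, 1984.
17. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
18. T. Gustafsson and P. L. Lederer, *Mixed finite elements for Bingham flow in a pipe*, Numer. Math. 152 (2022).
19. J. Guzmán and M. Neilan, *Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions*, SIAM J. Numer. Anal. 56 (2018).
20. C. Kreuzer, R. Verfürth and P. Zanotti, *Quasi-optimal and pressure robust discretizations of the Stokes equations by moment- and divergence-preserving operators*, Comput. Methods Appl. Math. 21 (2021).
21. O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
22. J.-C. Latché and D. Vola, *Analysis of the Brezzi–Pitkäranta stabilized Galerkin scheme for creeping flows of Bingham fluids*, SIAM J. Numer. Anal. 42 (2004).
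23. L. R. Scott and S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp. 54 (1990).
24. A. Veeser and P. Zanotti, *Quasi-optimal nonconforming methods for symmetric elliptic problems. III—Discontinuous Galerkin and other interior penalty methods*, SIAM J. Numer. Anal. 56 (2018).
25. J. Wang and B. J. Lucier, *Error bounds for finite-difference methods for Rudin–Osher–Fatemi image smoothing*, SIAM J. Numer. Anal. 49 (2011).
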